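\documentclass[aps,pra,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{\vec r}
\newcommand{\va}{\vec a}
\newcommand{\vb}{\vec b}
\newcommand{\vh}{\vec h}
\begin{document}

\title{Collapse arrest without a lower bound on the Hamiltonian
in nonlocal nonlinear media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the conservation laws of the nonlocal nonlinear
Schr\"odinger equation exclude collapse in $D\le3$ dimensions.
Let $M(\ell)$ be the largest weight that the attractive part of the response
puts in a ball of radius $\ell$. We prove that no wave of any power collapses
if $\liminf_{\ell\to0}\ell^{2-D}M(\ell)=0$. For nonnegative responses this
condition is also necessary for the conservation laws to exclude collapse,
while the Hamiltonian is bounded from below at all powers if and only if the
full limit vanishes. The two properties are far apart. For a generic
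nonnegative integrable response in three dimensions the Hamiltonian is
unbounded from below at every power, yet no solution collapses, and there are
infinitely many stable sets of solitons at every power.
\end{abstract}

\maketitle

A wave collapses when self-focusing overcomes diffraction and drives it to
ever smaller scales. The phenomenon is common to laser beams, plasma waves and
attractive Bose-Einstein condensates (BEC's), and its standard model is the
nonlinear Schr\"odinger (NLS) equation \cite{Berge,Sulem}. With a local cubic
nonlinearity this equation has collapsing solutions in two and three
dimensions \cite{VPT,Glassey}. In many media, however, transport or a finite
interaction range spreads the nonlinear response over a neighborhood of each
point, and this spreading opposes the contraction. The question is how little
of it suffices.

Turitsyn proved the absence of collapse for three particular response
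functions $R$ \cite{Tur}, and numerical evidence for more general ones was
given in Ref.~\cite{Perez}. Bang, Krolikowski, Wyller and Rasmussen proved it
for all symmetric nonsingular responses with a nonnegative spectrum
\cite{Bang}. Lushnikov \cite{Lush} and Maucher, Krolikowski and Skupin
\cite{Maucher} covered all bounded responses and singularities $1/r^\alpha$
with $\alpha<\min(2,D)$, and showed that in 3D collapse sets in at $\alpha=2$.
In the mathematical literature, where the model is called the Hartree
equation, the corresponding condition in 3D is that the attractive part $R_+$
lie in $L^{3/2}+L^\infty$ \cite{GV,Caz}. The same argument works whenever
$R_+\le-\epsilon\nabla^2+C_\epsilon$ as quadratic forms for every
$\epsilon>0$. Recent work uses a form bound on $R^2$ to admit rough traps
\cite{Mack}, and settles the dynamics below the critical power for $R=1/r^2$
\cite{MMRZ}.

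Every criterion known to us that holds at all powers works by bounding the
Hamiltonian from below. In this work we show that such a bound is not needed.
It is enough that the response be weak along {\em one sequence of length
scales}, however singular it is in between. We prove that this is the exact
limit of what the conservation laws can give, and we also characterize the
nonnegative responses, and those with a nonnegative spectrum, for which the
Hamiltonian is bounded.

Two ideas that we use are not new. Trapping behind a single energy barrier is
known for supercritical equations, where it requires a restriction on the
power or the energy \cite{KRRT,HR,JJLV}. Conditions on a lower and an upper
limit are known to give infinitely many local minima in elliptic problems with
oscillating nonlinearities \cite{OZ,Ricceri}. Here the nonlinearity is exactly
cubic, and the response function alone supplies an infinite sequence of
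barriers, which traps all initial data.

We consider, for $D=1,2,3$, the equation
\begin{equation}\label{nls}
 i\frac{\partial u}{\partial\tau}+\nabla^2u-Vu+Nu=0,\qquad
 N=R*I,\qquad I=|u|^2,
\end{equation}
where $*$ is convolution and $V(\rr)\ge0$ is a trap. We assume throughout that
\begin{equation}\label{class}
 R=R_1+R_2,\qquad \tilde R_1\in L^\infty,\qquad R_2\in L^\infty,
\end{equation}
with $R_1,R_2$ real and symmetric under $\rr\to-\rr$. A tilde denotes the
Fourier transform. This class contains all bounded responses, all integrable
ones, all finite measures, the powers $1/r^\alpha$ with $0<\alpha<D$, and the
dipolar interaction. The power and the Hamiltonian are
\begin{equation}
 P=\int I\,d\rr,\qquad H=K+\int VI\,d\rr-\frac12U,
\end{equation}
where $K=\|\nabla u\|_2^2$, $U=Q(I,I)$, and $Q(f,g)=\int(R*f)g\,d\rr$. Since
\begin{equation}\label{Q}
 |Q(f,g)|\le\|\tilde R_1\|_\infty\|f\|_2\|g\|_2
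            +\|R_2\|_\infty\|f\|_1\|g\|_1,
\end{equation}
$U$ is continuous on the Sobolev space $H^1$ and bounded on its bounded sets.
The letters $C$ and $c$ denote positive constants.

By a solution we mean one that is continuous in $H^1$ and conserves $P$ and
$H$. For bounded $V$ such solutions are provided by Theorem 4.3.1 of
Ref.~\cite{Caz}. It applies to a sum of terms $g(u)$, each of which is the
gradient of a $C^1$ functional on $H^1$, has ${\rm Im}\,(g\bar u)=0$, and on
bounded sets of $H^1$ is Lipschitz from $L^p$ to $L^{p'}$ for a
Sobolev-subcritical $p\ge2$. It states that each $u(0)\in H^1$ has a unique
maximal solution, which ends at a finite $\tau$ only if $K\to\infty$. By
Eq.~(\ref{Q}) we may take $p=4$ for $R_1$ and $p=2$ for $R_2$ and $V$.
Harmonic traps are treated in Sec.~9.2 of Ref.~\cite{Caz}, and our bounds on
$K$ hold for solutions with any $V\ge0$. We say that a solution does not
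collapse if $K$ is bounded uniformly in $\tau$, which excludes collapse at
infinite as well as finite $\tau$.

The bound of Ref.~\cite{Bang} is $H\ge K-\frac12R(0)P^2$. To go beyond it we
measure the strength of the focusing separately at each length $\ell$, by
\begin{equation}\label{w}
 w(\ell)=\frac{\ell^2}{2}\sup\{U(f):\ P(f)\le1,\ K(f)\le\ell^{-2}\}.
\end{equation}
This is finite and nonnegative. We write $w_-$ and $w_+$ for its lower and
upper limits as $\ell\to0$. We first show what these two numbers mean, and
then compute $w$ from $R$.

Since $U$ is quartic, Eq.~(\ref{w}) gives
\begin{equation}\label{hom}
 \tfrac12U(f)\le A^2\ell^{-2}w(\ell)\quad\mbox{whenever}\quad
 P(f)\le A,\ \ K(f)\le A\ell^{-2}.
\end{equation}
Taking $A=P$ we obtain, for every nonzero wave,
\begin{equation}\label{barrier}
 H\ge K\,[1-Pw(\ell)],\qquad \ell=\sqrt{P/K}.
\end{equation}
Suppose that $Pw_-<1$. Then there are $\eta>0$ and lengths $\ell_n\to0$ with
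$Pw(\ell_n)\le1-\eta$. Given a solution of power $P$, choose $n$ so large that
$P/\ell_n^2>K(0)$ and $\eta P/\ell_n^2>H$. By Eq.~(\ref{barrier}) the solution
can never have $K=P/\ell_n^2$. As $K$ is continuous,
\begin{equation}\label{trap}
 K(\tau)<P/\ell_n^2\quad\mbox{for all }\tau .
\end{equation}
Nothing is required of the Hamiltonian between the barriers.

A lower bound on $H$ is governed by $w_+$ instead. If $Pw_+<1$, then
Eq.~(\ref{barrier}) gives $H\ge0$ for large $K$, and $U$ is bounded for the
remaining $K$, so $H$ is bounded from below. Now let $V=0$ and $1/P<c<w_+$.
Along some sequence $\ell_n\to0$ there are $f_n$ with $P(f_n)\le1$,
$K(f_n)\le\ell_n^{-2}$ and $U(f_n)>2c\ell_n^{-2}$. With $A=P/P(f_n)\ge P$, the
wave $\sqrt A f_n$ has power $P$ and
$H\le A\ell_n^{-2}(1-Ac)\to-\infty$.

Next we show that the barriers are the only obstruction that the conservation
laws provide. Let $V=0$ and $2/P<c<w_-$. For every large integer $j$ there is
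an $f_j$ with
\[
 P(f_j)\le1,\qquad K(f_j)\le j,\qquad U(f_j)>2cj .
\]
Replacing $f_j$ by $|f_j|$, reducing its amplitude slightly and approximating
in $H^1$, we may take it real, smooth and compactly supported. Translate the
$f_j$ one after another, so that $f_j$ and $f_{j+1}$ have disjoint supports
and $|Q(f_j^2,f_{j+1}^2)|\le C_0=\|R_2\|_\infty+1$. This is possible because
the contribution of $R_1$ tends to zero with the separation, by the
Riemann-Lebesgue lemma. For $j\le s\le j+1$ put
\[
 \psi_s=f_j\cos\vartheta+f_{j+1}\sin\vartheta,\qquad
 \vartheta=\tfrac{\pi}{2}(s-j).
\]
Then $0<P(\psi_s)\le1$ and $K(\psi_s)\le j+1$, and
$U(\psi_s)\ge cj-C_0$ because $\cos^4\vartheta+\sin^4\vartheta\ge\frac12$.
With $A=P/P(\psi_s)\ge P$ we find, for large $j$,
\begin{equation}
 H(\sqrt A\psi_s)\le A\left[j+1-\tfrac12P(cj-C_0)\right]<0 .
\end{equation}
Finally, move the centroid of $\sqrt A\psi_s$ to the origin and multiply by
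the lens phase $\exp(iq_sr^2)$. This leaves $P$ and $U$ unchanged and adds
$4q_s^2\int r^2I\,d\rr$ to $K$, so a continuous choice of $q_s>0$ makes $H=0$.
We have obtained a continuous curve in $H^1$ on which the power is $P$ and the
Hamiltonian, momentum and angular momentum all vanish, while $K=U/2\to\infty$.
We call this an escape curve. It need not be a trajectory, but its existence
means that no argument based only on continuity and these conservation laws
can exclude collapse.

In summary, {\em for every response (\ref{class}) no solution with $P<1/w_-$
collapses, and for $V=0$ there is an escape curve at every $P>2/w_-$. For
$V=0$ the Hamiltonian is bounded from below if $P<1/w_+$ and unbounded if
$P>1/w_+$.} Here $1/0=\infty$ and $1/\infty=0$.

We now compute $w$. Let $R$ be a function or a signed measure, with positive
part $R_+$, and define
\begin{equation}\label{M}
 M(\ell)=\sup_{\va}\int_{|\rr-\va|<\ell}R_+(\rr)\,d\rr .
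\end{equation}
Growth conditions on such ball weights are classical in the theory of trace
inequalities \cite{Mazya}. We need an estimate that involves $M$ at one value
of $\ell$ only, and we obtain it with the standard localization formula for
the gradient norm \cite{Simon}. By density we may take $u$ smooth and
compactly supported. Let $\chi$ be the lowest Dirichlet mode of the ball of
radius $\ell/2$, extended by zero, so that $\|\chi\|_2=1$ and
$\|\nabla\chi\|_2^2\le4\pi^2/\ell^2$ for $D\le3$. Put
$u_{\va}=\chi(\rr-\va)u$ and $I_{\va}=|u_{\va}|^2$. Since
$\int\chi\nabla\chi\,d\rr=0$,
\begin{equation}\label{ims}
 \int I_{\va}\,d\va=I,\qquad
 \int K(u_{\va})\,d\va=K+P\|\nabla\chi\|_2^2 .
\end{equation}
The correlation $\int I_{\va}(\rr)I_{\vb}(\rr+\vh)\,d\rr$ is nonnegative, is
at most $\|I_{\va}\|_2\|I_{\vb}\|_2$, and vanishes unless $\vh$ lies within a
distance $\ell$ of $\vb-\va$. Integrating it against $R_+(\vh)$, and then over
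$\va$ and $\vb$, gives
\[
 U\le M(\ell)\left(\int\|u_{\va}\|_4^2\,d\va\right)^2 .
\]
We insert the Gagliardo-Nirenberg inequality
$\|f\|_4^4\le g_DP(f)^{2-D/2}K(f)^{D/2}$. H\"older's inequality in $\va$ and
Eq.~(\ref{ims}) then yield, for every $\ell>0$,
\begin{equation}\label{local}
 U\le g_D\,M(\ell)\,P^{2-D/2}\left(K+\frac{4\pi^2P}{\ell^2}\right)^{D/2}.
\end{equation}

For a lower bound let $G_t=(4\pi t)^{-D/2}\exp(-r^2/4t)$ and $R_t=G_t*R$. Take
the trial wave $\sqrt I$ with
$I=\frac12[G_{t/2}(\rr)+G_{t/2}(\rr-\va)]$. It has $P=1$ and
$U=\frac12[R_t(0)+R_t(\va)]$. Since $\int|\nabla\sqrt I|^2d\rr$ is convex in
$I$, it has $K\le K(\sqrt{G_{t/2}})=D/4t$. Hence, for any response,
\begin{equation}\label{lower}
 w(\ell)\ge\frac tD\,\sup_{\va}\,[R_t(0)+R_t(\va)],\qquad t=D\ell^2/4 .
\end{equation}
If $R\ge0$, then $\sup_{\va}R_t(\va)\ge(\pi D\ell^2)^{-D/2}e^{-1/D}M(\ell)$.
Together with Eq.~(\ref{local}) this gives
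\begin{equation}\label{main}
 c_D\,\ell^{2-D}M(\ell)\le w(\ell)\le C_D\,\ell^{2-D}M(\ell),
\end{equation}
where the constants depend only on $D$. The upper bound holds for responses of
either sign, and the lower bound for $R\ge0$.

The estimates (\ref{barrier}) and (\ref{main}) give our main result.
{\em If
\begin{equation}\label{crit}
 \liminf_{\ell\to0}\,\ell^{2-D}M(\ell)=0,
\end{equation}
then no solution of Eq.~(\ref{nls}) collapses, whatever its power, energy and
shape. For $R\ge0$ and $V=0$, condition (\ref{crit}) is necessary and
sufficient for the absence of escape curves at all powers, and the Hamiltonian
is bounded from below at all powers if and only if
$\lim_{\ell\to0}\ell^{2-D}M(\ell)=0$.}

The sufficient conditions recalled in the introduction all imply that the full
limit vanishes. Indeed, testing $R_+\le-\epsilon\nabla^2+C_\epsilon$ on a bump
of width $\ell$ gives $\ell^{2-D}M(\ell)\le C(\epsilon+C_\epsilon\ell^2)$.
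Moreover, no weaker condition on the size of $M$ can exclude actual collapse.
Let $D=2$ or $3$, and let $m(\ell)$ be any function with
$\liminf\ell^{2-D}m(\ell)>0$. For small $c$ the response $c\,\delta(\rr)$ in
2D, or $c/r^2$ in 3D, has $M(\ell)\le m(\ell)$ for all small $\ell$. For these
responses, with $V=0$, every wave with $H<0$ and $\int r^2I\,d\rr<\infty$
collapses at a finite $\tau$ \cite{VPT,Glassey,Lush,Maucher}.

In 2D the criterion is especially simple. Let $R$ be a finite measure plus a
bounded function. By compactness $M(\ell)$ decreases, as $\ell\to0$, to the
largest point mass $m_*$ of $R_+$. The sharp constant is $g_2=2/P_T$, where
$P_T\approx11.7$ is the Townes power \cite{Weinstein}, so Eq.~(\ref{local})
gives
\[
 H\ge K-\frac{PM(\ell)}{P_T}\left(K+\frac{4\pi^2P}{\ell^2}\right).
\]
There is thus no collapse for $Pm_*<P_T$. Only an attractive point mass can
cause collapse in this class, and a response concentrated on curves or on a
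fractal set, without point masses, cannot.

Condition (\ref{crit}) ignores cancellations in a response that changes sign,
such as those allowed in Ref.~\cite{Bang}. These are captured by
$b(\ell)=\sup_{0<t\le\ell^2}t\|R_t\|_\infty$, a Besov norm of order $-2$
\cite{BCD}. We claim that every response (\ref{class}) satisfies
\begin{equation}\label{heat}
 |U|\le b(\ell)\,P\left(\frac{P}{\ell^2}+C_DK\right).
\end{equation}
To prove this let $F(t)=\int(R_t*I)I\,d\rr$, which tends to $U$ as $t\to0$,
and let $J_s=\nabla^2G_s*I$. Because $\partial_tR_t=\nabla^2R_t$ and
$\|\nabla I\|_1^2\le4PK$,
\[
 |F|\le\|R_t\|_\infty P^2,\qquad |F'|\le4\|R_t\|_\infty PK,\qquad
 |F''|\le\|R_{t/3}\|_\infty\|J_{t/3}\|_1^2 .
\]
Taylor's formula $U=F(T)-TF'(T)+\int_0^TtF''dt$ with $T=\ell^2$ gives
\begin{equation}\label{taylor}
 |U|\le b(\ell)\left[\frac{P^2}{\ell^2}+4PK
        +9\int_0^\infty\|J_s\|_1^2\,ds\right].
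\end{equation}
Write $u_\pm=u(\rr\pm\vh)$ and $\delta_{\vh}u=u_++u_--2u$. We have
\[
 \delta_{\vh}I=2\,{\rm Re}\,(\bar u\,\delta_{\vh}u)+|u_+-u|^2+|u_--u|^2,
 \qquad \|u_\pm-u\|_2^2=-\int\bar u\,\delta_{\vh}u\,d\rr ,
\]
and therefore $\|\delta_{\vh}I\|_1\le4\sqrt P\,\|\delta_{\vh}u\|_2$. The
function $\nabla^2G_1$ is symmetric and has zero mean, so
\[
 J_s=\frac1{2s}\int\nabla^2G_1(\vh)\;\delta_{\sqrt s\,\vh}I\;d\vh .
\]
By Parseval's identity,
\[
 \int_0^\infty\|\delta_{\sqrt s\,\vh}u\|_2^2\,\frac{ds}{s^2}
 =2\,\|\vh\cdot\nabla u\|_2^2\int_0^\infty\frac{(2-2\cos x)^2}{x^3}\,dx
 \le C|\vh|^2K .
\]
Minkowski's inequality now gives
$\int_0^\infty\|J_s\|_1^2ds\le CPK\,(\int|\vh|\,|\nabla^2G_1|\,d\vh)^2$, and
Eq.~(\ref{heat}) follows from Eq.~(\ref{taylor}).

Thus $w_+=0$ whenever $t\|R_t\|_\infty\to0$. Since $w$ is subadditive in $R$,
any such response can also be added to one that obeys Eq.~(\ref{crit}) without
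causing collapse. If $\tilde R\ge0$, then
$\|R_t\|_\infty=R_t(0)=(2\pi)^{-D}\int e^{-tk^2}\tilde R\,d\vec k$, and
Eq.~(\ref{lower}) shows that $tR_t(0)\to0$ is also necessary for $w_+=0$. Let
$\nu(\Lambda)=\int_{k<\Lambda}\tilde R\,d\vec k$. Then
$e^{-1}\nu(t^{-1/2})\le(2\pi)^DR_t(0)=\int_0^\infty e^{-s}\nu(\sqrt{s/t})\,ds$.
Consequently, {\em for a nonnegative spectrum and $V=0$, the Hamiltonian is
bounded from below at all powers if and only if
\begin{equation}\label{spec}
 \int_{k<\Lambda}\tilde R(\vec k)\,d\vec k=o(\Lambda^2),\qquad
 \Lambda\to\infty .
\end{equation}}
The hypothesis of Ref.~\cite{Bang} is that this integral stays bounded.

For $D\ge2$ a bound on $K$ does not by itself bound the amplitude. For $V=0$
and $u(0)\in H^2$ the gap is closed by Kato's argument \cite{Kato}. If $K$ is
bounded, then $I$ is bounded in $W^{1,3/2}\subset H^{1/2}$. Hence $R_1*I$ is
bounded in $H^{1/2}\subset L^3$, and $Nu$ is bounded in $L^2$. Duhamel's
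formula gives $\|u(h)-u(0)\|_2\le Ch$. The Lipschitz bounds noted after
Eq.~(\ref{Q}) and the Strichartz estimates \cite{Caz} propagate this to
$\|u(\tau+h)-u(\tau)\|_2\le Ce^{C\tau}h$. Equation (\ref{nls}) then bounds
$\|\nabla^2u\|_2$, and with it $\max|u|$, on every finite interval of $\tau$.

The difference between $w_-=0$ and $w_+=0$ is well illustrated by a
superposition of Gaussian responses in 3D,
\begin{equation}\label{example}
 R=\sum_{n\ge1}\frac{m_n}{(\pi\sigma_n^2)^{3/2}}\,e^{-r^2/\sigma_n^2},
 \qquad \sigma_n=2^{-n!},\qquad m_n=\sigma_n^{3/n}.
\end{equation}
This response is positive, radially decreasing and smooth for $r>0$. It has a
positive spectrum and total weight below one. Bound the first $n$ terms by
their maxima and the others by their weights. Since $m_{k+1}=\sigma_k^3$, this
gives $M(\ell)\le\ell^3\sigma_n^{-3}+2\sigma_n^3$. On the other hand, the
$n$th term alone gives $M(\sigma_n)\ge c\,m_n$. Therefore
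\begin{equation}
 \frac{M(\sigma_n^2)}{\sigma_n^2}\le3\sigma_n\to0,\qquad
 \frac{M(\sigma_n)}{\sigma_n}\ge c\,\sigma_n^{3/n-1}\to\infty ,
\end{equation}
so that $w_-=0$ and $w_+=\infty$. No wave collapses, although for $V=0$ the
Hamiltonian is unbounded from below at every power. The bound
$M(\sigma_n)\ge c\,\sigma_n^{3/n}$ also shows that $R$ lies in no $L^p$ with
$p>1$, and that $r^\alpha R$ is unbounded for every $\alpha<3$. The threshold
$\alpha=2$ of Refs.~\cite{Lush,Maucher} is therefore sharp for pure powers,
but does not limit how singular a collapse-free response can be.

This behavior is typical in the sense of Baire category. Consider the complete
metric space of nonnegative symmetric responses in $L^1(\mathbb R^3)$, and in
it the sets
\[
 O_n=\{R:\ M(\ell)<\ell/n\ \mbox{for some}\ \ell<1/n\},\qquad
 O_n'=\{R:\ M(\ell)>n\ell\ \mbox{for some}\ \ell<1/n\}.
\]
Both are open, because changing $R$ to $R'$ changes $M(\ell)$ by at most
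$\|R-R'\|_1$. The first is dense because it contains all bounded responses.
The second is dense because one can add to any $R$ a sufficiently narrow
Gaussian of arbitrarily small weight. By Baire's theorem and Eq.~(\ref{main}),
{\em $w_-=0$ and $w_+=\infty$ on a dense $G_\delta$ set of nonnegative
integrable responses in 3D.} Such responses have structure on arbitrarily
small scales, whereas the familiar Gaussian, exponential and thermal models
have $w_+=0$.

The barriers also stabilize solitons $u=\phi(\rr)e^{i\lambda\tau}$. We take
$V=0$, assume that $R_2$ vanishes at infinity, and fix a power with
$Pw_-<1<Pw_+$. For the generic responses above every $P>0$ qualifies. We adapt
the method of Cazenave and Lions \cite{CL} to minimization behind a barrier,
as was done for a single barrier in Ref.~\cite{JJLV}. Choose $\ell$ with
$Pw(\ell)<1$, put $K_*=P/\ell^2$, and let
\begin{equation}\label{min}
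 E=\inf\{H(f):\ P(f)=P,\ K(f)\le K_*\}.
\end{equation}
This is finite. Since $H$ is unbounded from below, $E\to-\infty$ along the
barrier lengths $\ell_n$, and we may assume $E<0$.

The key to compactness is that a fraction of the wave cannot carry its share
of the energy:
\begin{equation}\label{split}
 H(f)\ge\theta^2E\quad\mbox{if}\quad
 P(f)=\theta P,\ \ 0\le\theta\le1,\ \ K(f)\le K_* .
\end{equation}
The case $\theta=0$ is trivial. If $K(f)\le\theta K_*$, then $f/\sqrt\theta$
is admissible in Eq.~(\ref{min}), and
$H(f)\ge\theta^2H(f/\sqrt\theta)\ge\theta^2E$. Otherwise $K(f)=sK_*$ with
$\theta<s\le1$, and Eq.~(\ref{hom}) with $A=sP$ gives
$H(f)\ge K(f)[1-sPw(\ell)]\ge0$.

Let $f_n$ be a minimizing sequence. If its power in unit balls tended to zero
uniformly, then $\|f_n\|_4\to0$ by the lemma of Lions \cite{Lions}. The
contribution of $R_1$ to $U$ would then vanish by Eq.~(\ref{Q}), and that of
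$R_2$ because $R_2$ decays. This contradicts $E<0$. After translations a
subsequence therefore converges weakly in $H^1$ to some $\phi\ne0$, with power
$\theta P$. Put $z_n=f_n-\phi$, which tends to zero in $L^4_{\rm loc}$. Then
$|f_n|^2-|\phi|^2-|z_n|^2\to0$ in $L^1\cap L^2$. Also
$Q(|\phi|^2,|z_n|^2)\to0$, because $R_1*|\phi|^2\in L^2$ while $R_2*|\phi|^2$
is bounded and decays. It follows that $P$, $K$ and $U$ each split, up to
$o(1)$, into the contributions of $\phi$ and $z_n$. In particular
$K(\phi)\le K_*$, and $K(z_n)\le K_*$ and $P(z_n)\le P$ for large $n$.
Applying Eq.~(\ref{split}) to both parts gives
\[
 E\ge[\theta^2+(1-\theta)^2]\,E ,
\]
which forces $\theta=1$. Thus $z_n\to0$ in $L^2$, hence in $L^4$, and
$E=H(\phi)+\lim K(z_n)$. Since $H(\phi)\ge E$, we conclude that $f_n\to\phi$
strongly in $H^1$ and that $\phi$ is a minimizer.

The set $S$ of minimizers is thus nonempty and compact up to translations.
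Since $H>0$ on the barrier, $\max_SK<K_*$. The constraint on $K$ is therefore
inactive, and each $\phi\in S$ solves
\begin{equation}
 \nabla^2\phi+(R*|\phi|^2)\phi=\lambda\phi,\qquad
 \lambda P=U-K=K+2|E| .
\end{equation}
To see that $S$ is stable, take solutions $u_n$ whose initial distance from
$S$ in $H^1$ tends to zero, and put $v_n=[P/P(u_n)]^{1/2}u_n$. For large $n$
we have $K(v_n(0))<K_*$. As long as $K(v_n)\le K_*$, the conservation laws
give $H(v_n(\tau))=E+o(1)<0$ uniformly in $\tau$, so $v_n$ never reaches the
barrier. For any times $\tau_n$ the waves $v_n(\tau_n)$ then form a minimizing
sequence, and the distance of $u_n(\tau_n)$ from $S$ tends to zero.

Different values of $E$ give disjoint sets $S$. Hence {\em at every power with
$Pw_-<1<Pw_+$ there is an infinite sequence of orbitally stable sets of
solitons, along which $H\to-\infty$ and $\lambda\to\infty$.} None of these
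solitons is a global minimizer of the Hamiltonian.

In conclusion, we have replaced the requirement that the Hamiltonian be
bounded from below by the much weaker condition (\ref{crit}) on the weight of
the response in small balls. The condition excludes collapse at all powers in
all physical dimensions. It is optimal among conditions on the size of $M$,
and for each nonnegative response it marks the exact limit of the conservation
laws. It holds for generic nonnegative integrable responses in 3D, which have
no state of lowest energy but infinitely many stable solitons at each power.
We have not shown that every individual response with $w_->0$ has a collapsing
solution. The escape curves show that any further mechanism of arrest would
have to come from the dynamics itself.

\begin{thebibliography}{99}
\bibitem{Berge} L. Berg\'e, Phys. Rep. {\bf 303}, 259 (1998).
\bibitem{Sulem} C. Sulem and P.-L. Sulem, {\em The Nonlinear Schr\"odinger
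 Equation} (Springer, New York, 1999).
\bibitem{VPT} S. N. Vlasov, V. A. Petrishchev, and V. I. Talanov, Izv. Vyssh.
 Uchebn. Zaved. Radiofiz. {\bf 14}, 1353 (1971).
\bibitem{Glassey} R. T. Glassey, J. Math. Phys. {\bf 18}, 1794 (1977).
\bibitem{Tur} S. K. Turitsyn, Theor. Math. Phys. {\bf 64}, 797 (1985).
\bibitem{Perez} V. M. P\'erez-Garc\'{\i}a, V. V. Konotop, and
 J. J. Garc\'{\i}a-Ripoll, Phys. Rev. E {\bf 62}, 4300 (2000).
\bibitem{Bang} O. Bang, W. Krolikowski, J. Wyller, and J. J. Rasmussen,
 Phys. Rev. E {\bf 66}, 046619 (2002).
\bibitem{Lush} P. M. Lushnikov, Phys. Rev. A {\bf 82}, 023615 (2010).
\bibitem{Maucher} F. Maucher, W. Krolikowski, and S. Skupin, {\em Collapse in
 the nonlocal nonlinear Schr\"odinger equation}, arXiv:1008.1891.
\bibitem{GV} J. Ginibre and G. Velo, Math. Z. {\bf 170}, 109 (1980).
\bibitem{Caz} T. Cazenave, {\em Semilinear Schr\"odinger Equations}
 (American Mathematical Society, Providence, 2003).
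\bibitem{Mack} S. Mackowiak, {\em A simple derivation of Anderson-Hartree
 equations with harmonic potential}, arXiv:2608.22437.
\bibitem{MMRZ} Z. Ma, C. Miao, M. Rosenzweig, and J. Zheng, {\em Global
 well-posedness and scattering for mass-critical Hartree equation},
 arXiv:2609.28454.
\bibitem{KRRT} E. A. Kuznetsov, J. J. Rasmussen, K. Rypdal, and
 S. K. Turitsyn, Physica D {\bf 87}, 273 (1995).
\bibitem{HR} J. Holmer and S. Roudenko, Commun. Math. Phys. {\bf 282}, 435
 (2008).
\bibitem{JJLV} L. Jeanjean, J. Jendrej, T. T. Le, and N. Visciglia,
 {\em Orbital stability of ground states for a Sobolev critical Schr\"odinger
 equation}, arXiv:2008.12084.
\bibitem{OZ} P. Omari and F. Zanolin, Commun. Partial Differ. Equ. {\bf 21},
 721 (1996).
\bibitem{Ricceri} B. Ricceri, J. Comput. Appl. Math. {\bf 113}, 401 (2000).
\bibitem{Mazya} V. Maz'ya, {\em Sobolev Spaces}, 2nd ed. (Springer, Berlin,
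 2011).
\bibitem{Simon} B. Simon, Ann. Inst. H. Poincar\'e A {\bf 38}, 295 (1983).
\bibitem{Weinstein} M. I. Weinstein, Commun. Math. Phys. {\bf 87}, 567 (1983).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, and R. Danchin, {\em Fourier Analysis
 and Nonlinear Partial Differential Equations} (Springer, Berlin, 2011).
\bibitem{Kato} T. Kato, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 46}, 113
 (1987).
\bibitem{CL} T. Cazenave and P.-L. Lions, Commun. Math. Phys. {\bf 85}, 549
 (1982).
\bibitem{Lions} P.-L. Lions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
 {\bf 1}, 223 (1984), Lemma I.1.
\end{thebibliography}

\end{document}
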